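\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Levi decomposition of Cartan subgroups]{A short proof of the Levi
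decomposition of Cartan subgroups in connected locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the `Levi' decomposition theorem of Mandal and Shah
for Cartan subgroups of connected locally compact groups. The case of Lie
groups is not assumed: we derive it from classical facts on Cartan subalgebras.
The general case then follows by means of one homomorphism with central kernel,
without case distinctions. We also observe that a connected locally compact
group need not be the product of its radical and a semisimple subgroup, and we
show that the theorem remains true for such groups if the centre is added as a
factor.
\end{abstract}

\maketitle

\section{Introduction}

Cartan subgroups go back to Chevalley \cite{Ch}, who defined them in an
arbitrary group $G$ by two conditions: $C$ is maximal nilpotent, and $N_G(L)/L$
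is finite whenever $L$ is a normal subgroup of finite index in $C$. In a
connected Lie group they correspond bijectively to Cartan subalgebras and can
be described in terms of roots (see Neeb \cite{N}). Dixmier \cite{Di} showed
that a Cartan subalgebra splits along a suitable Levi decomposition. The
analogous statement for Cartan subgroups, which may be disconnected, is due to
W\"ustner (see Theorem 2.1 of \cite{MS1} and the reference given there). Mandal
and Shah identified the factor lying in the radical and proved a converse
\cite[Theorem 1.1]{MS1}. In \cite{MS2} they carried the theory over to
connected locally compact groups, using the following definition. It agrees
with Chevalley's for Lie groups. Here \emph{profinite} means compact and
totally disconnected.

\begin{defin}[\cite{MS2}]\label{cartan}
Let $G$ be a connected locally compact group. A \emph{Cartan subgroup} of $G$
is a subgroup $C$ such that
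\begin{enumerate}
\item[(I)] $C$ is maximal among the nilpotent subgroups of $G$;
\item[(II)] $N_G(L)/L$ is profinite for every closed normal subgroup $L$ of $C$
for which $C/L$ is profinite.
\end{enumerate}
\end{defin}

In this article, we give a simpler proof of the main structure theorem of
\cite{MS2}, Theorem 6.2 there. Let $G=SR$ be a Levi decomposition, where $R$ is
the radical. The theorem says that for every Cartan subgroup $T$ of $S$, the
centraliser $Z_R(T)$ is connected, and $TD$ is a Cartan subgroup of $G$ for
every Cartan subgroup $D$ of $Z_R(T)$. Conversely, every Cartan subgroup $C$ of
$G$ is of this form for some Levi decomposition, with $T=C\cap S$ and
$D=C\cap R$.

One point in this statement needs care. In \cite{MS2}, with a reference to
\cite{Mat}, every connected locally compact group is taken to have a Levi
decomposition. With $R$ the connected radical, this can fail (see Example
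\ref{no-levi}). We prove the theorem exactly as stated above for all groups
which have a Levi decomposition. For the remaining groups one still has
$G=SRZ(G)$, and the same proof gives the theorem with $TDZ(G)$ in place of $TD$
(see Theorem \ref{main} and Remark \ref{levi-exists}).

The proof in \cite{MS2} quotes the case of Lie groups from W\"ustner and
\cite{MS1}. It also depends on a theorem on Cartan subgroups of arbitrary
quotients, a conjugacy theorem, a normaliser criterion and a study of the
nilradical, all for locally compact groups (Theorem 5.1, Propositions 4.4 and
4.8, and Lemma 5.4 there). It then treats several cases according to the
structure of the largest compact normal subgroup. We use none of these results.
In \S\,3 we take any compact normal subgroup $K$ with $G/K$ a Lie group, and
show that the map
\[
G\longrightarrow G/K\times G/Z_G(K)
\]
determines the Cartan subgroups of both $G$ and $S$. The second factor is the
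same for $G$ and for $S$, and $R$ maps trivially to it. So we need no
information about its Cartan subgroups. In \S\,4 we prove the case of Lie
groups in about a page, from the conjugacy of Cartan subalgebras in a solvable
Lie algebra and two observations on the exponential map of the nilradical. In
\S\,5 we show that $Z_R(T)$ maps onto the corresponding centraliser in $G/K$,
and the theorem follows.

Several ideas come from earlier work, although we prove what we need. Lemma
\ref{central} combines Lemma 3.4 of \cite{MS2} with the case of a direct
product. The use of Iwasawa's theorem in Lemma \ref{split} follows Lemma 3.5 of
\cite{MS2}, and our treatment of central elements extends Lemma 6.1 there.
Lifting centralisers by complete reducibility is the idea of Proposition 3.4 of
\cite{MS1}. The Lie algebra statement underlying \S\,4 is Dixmier's. Conjugacy
inside the solvable group $C^0R$ is also used in \cite[\S\,3]{KMS}, where the
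decomposition theorem is assumed.

\section{Prerequisites and notations}

All groups are Hausdorff. We write $H^0$ for the identity component of a group
$H$ and $Z(H)$ for its centre. The centraliser and the normaliser of $B$ in $H$
are $Z_H(B)$ and $N_H(B)$; for a Lie subalgebra $B$ they refer to the adjoint
action. The \emph{radical} $R$ of a connected locally compact group is its
largest connected solvable normal subgroup, which is closed \cite{I}. We use
the following standard facts.

\begin{enumerate}
\item[(A)] A connected locally compact group $H$ is $\sigma$-compact. By
Baire's theorem, a continuous homomorphism of $H$ onto a locally compact group
is open, and a $\sigma$-compact subgroup of countable index in $H$ equals $H$.
\item[(B)] If $A$ is a compact normal subgroup of a locally compact group $H$
and $H/A$ is connected, then $H=H^0A$.
\item[(C)] Closed subgroups, quotients, products and extensions of profinite
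groups are profinite.
\item[(D)] A compact connected solvable group is abelian.
\end{enumerate}

\begin{theorem}\label{YI}
Let $G$ be a connected locally compact group.
\begin{enumerate}
\item[$(1)$] {\rm\cite[Theorem 5$'$]{Y}} Every neighbourhood of $e$ contains a
compact normal subgroup $K$ such that $G/K$ is a Lie group.
\item[$(2)$] {\rm\cite[Theorem 2]{I}} $G=KZ_G(K)$ for every compact normal
subgroup $K$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{conn}
Let $\K$ be the set of compact normal subgroups $K$ for which $G/K$ is a Lie
group, and let $\pi_K:G\to G/K$ be the projection. The set $\K$ is closed under
finite intersections. A closed subgroup $H$ of $G$ is connected if every
$\pi_K(H)$ is, since (B) then gives $H\subset\bigcap_{K\in\K}H^0K=H^0$.
\end{rem}

A connected locally compact group is \emph{semisimple} if its radical is
trivial; we include the trivial group. Its quotients are then semisimple
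\cite{Ri}, and its closed solvable normal subgroups are totally disconnected,
hence central.

\begin{defin}\label{levi}
A \emph{Levi subgroup} of $G$ is a subgroup $S$ with $G=SRZ(G)$, equipped with
a topology in which it is a connected locally compact semisimple group and the
inclusion $S\to G$ is continuous. If $G=SR$, we speak of a \emph{Levi
decomposition}.
\end{defin}

This includes the factor $S$ of every Levi decomposition in the sense of
\cite{MS2}. As for Lie groups, $S$ need not be closed in $G$, and its Cartan
subgroups are formed with respect to its own topology.

About Cartan subgroups of Lie groups we assume only the equivalence of their
two usual definitions.

\begin{theorem}[{\cite[Appendix]{N}}]\label{neeb}
The Cartan subgroups of a connected Lie group $G$ are the groups
\[
C(\fh)=\{g\in N_G(\fh)\mid \alpha\circ\Ad(g)|_{\fh_\C}=\alpha
\text{ for every root }\alpha\text{ of }\fh_\C\},
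\]
where $\fh$ is a Cartan subalgebra of the Lie algebra of $G$, that is, a
nilpotent self-normalising subalgebra. The Lie algebra of $C(\fh)$ is $\fh$.
\end{theorem}

In particular $Z_G(\fh)\subset C(\fh)$. Equality holds if $G$ is semisimple,
because the roots then span the dual of $\fh_\C$. The other facts we need from
Lie theory are in textbooks; see \cite[Ch.\ I, \S\S\,5--6]{Bou} for (1),
\cite[Ch.\ VII, \S\S\,2--3]{Bou} for (2), and \cite[13.17]{Bo} for (3).

\begin{theorem}\label{text}
Let $\fg$ be a finite dimensional real Lie algebra with radical $\fr$ and
largest nilpotent ideal $\fn$.
\begin{enumerate}
\item[$(1)$] $[\fg,\fr]\subset\fn$, and every semisimple subalgebra of $\fg$
lies in a Levi subalgebra.
\item[$(2)$] Cartan subalgebras exist, and surjective homomorphisms carry them
onto Cartan subalgebras. If $\fg$ is solvable, any two of them are conjugate
under some $\exp(\ad X)$, $X\in\fg$.
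\item[$(3)$] In a connected complex semisimple linear group, the exponential
image of a Cartan subalgebra is a maximal torus, and this torus is its own
centraliser.
\end{enumerate}
\end{theorem}

\section{Cartan subgroups and compact normal subgroups}

In this section, we prove the two lemmas which relate a connected locally
compact group to its Lie quotients. The first is a formal consequence of
Definition \ref{cartan}. The group $G_2$ in it may be trivial.

\begin{lem}\label{central}
Let $\varphi=(\varphi_1,\varphi_2):G\to G_1\times G_2$ be a continuous
surjective homomorphism of connected locally compact groups with central
kernel. Then the Cartan subgroups of $G$ are precisely the groups
$\varphi^{-1}(C_1\times C_2)$, where $C_i$ is a Cartan subgroup of $G_i$.
\end{lem}

\begin{proof}
For a subgroup $H$ of $G$, put
\[
H^*=\varphi^{-1}\bigl(\,\ol{\varphi_1(H)}\times\ol{\varphi_2(H)}\,\bigr).
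\]
Then $H\subset H^*$, $N_G(H)\subset N_G(H^*)$, and $H^*$ is nilpotent if $H$
is. Hence the maximal nilpotent subgroups of $G$ are the groups
$C=\varphi^{-1}(C_1\times C_2)$ with $C_i$ maximal nilpotent in $G_i$. All
these groups are closed. It remains to compare condition (II) for $C$ and for
the $C_i$. Call a closed normal subgroup \emph{large} if the quotient by it is
profinite.

Suppose that $C$ satisfies (II), and let $L_i$ be large in $C_i$. Since
$\varphi$ is open, $L=\varphi^{-1}(L_1\times L_2)$ is large in $C$ and
\begin{equation}\label{norm}
N_G(L)/L\cong N_{G_1}(L_1)/L_1\times N_{G_2}(L_2)/L_2 .
\end{equation}
So both factors on the right are profinite.

Conversely, suppose that both $C_i$ satisfy (II), and let $L$ be large in $C$.
Then $\ol{\varphi_i(L)}$ is large in $C_i$, so $N_G(L^*)/L^*$ is profinite, by
\eqref{norm} applied to $L^*$. We have a chain of closed subgroups
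\[
L\subset L^*\subset C\subset N_G(L)\subset N_G(L^*).
\]
By (C), $L^*/L$ and $N_G(L)/L^*$ are profinite, and hence so is $N_G(L)/L$.
\end{proof}

\begin{lem}\label{split}
Let $K$ be a compact normal subgroup of a connected locally compact group $G$.
Put $Q=G/Z_G(K)$, and let $\varphi=(\pi,\kappa):G\to G/K\times Q$ be given by
the two projections. Then the following hold:
\begin{enumerate}
\item[$(1)$] $\varphi$ is surjective, and its kernel $Z(K)$ is central in $G$.
\item[$(2)$] $\kappa$ is trivial on every solvable normal subgroup of $G$. In
particular, $R\cap K$ is central in $G$.
\item[$(3)$] If $K\in\K$ and $S$ is a Levi subgroup of $G$, then $\pi(R)$ is
the radical of $G/K$, $G/K=\pi(S)\pi(R)$ is a Levi decomposition, and
$\varphi(S)=\pi(S)\times Q$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1):$ Since $G=KZ_G(K)$, we have $\varphi(K)=\{e\}\times Q$ and
$\varphi(Z_G(K))=G/K\times\{e\}$. The kernel $K\cap Z_G(K)=Z(K)$ commutes with
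both $K$ and $Z_G(K)$, so it is central. Note also that $K/Z(K)\cong Q$ is
connected, so that by (B)
\begin{equation}\label{KZ}
K=K^0Z(K).
\end{equation}

\smallskip\noindent
$(2):$ Let $P$ be a solvable normal subgroup. The group
$A=K\cap\kappa^{-1}(\ol{\kappa(P)})$ is compact, solvable and normal in $G$. By
\eqref{KZ} applied to $A$ and by (D), it is abelian. By (1) applied to $A$, it
is central. Thus $\ol{\kappa(P)}=\kappa(A)$ is trivial. In particular,
$R\cap K\subset\ker\varphi$.

\smallskip\noindent
$(3):$ Let $R'$ be the radical of $G/K$. Then $H=\varphi^{-1}(R'\times\{e\})$
is a closed solvable normal subgroup of $G$. It contains $R$ by (2), so
$H^0=R$. Now (B) gives $H=RZ(K)$, and hence $\pi(R)=R'$.

The locally compact group $S/(S\cap K)$ injects continuously into $G/K$, so it
is a Lie group. Thus $\pi(S)$ is a semisimple analytic subgroup of $G/K$. By
Theorem \ref{text}\,(1), there is a Levi decomposition $G/K=S'R'$ with
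$\pi(S)\subset S'$, and $\pi:S\to S'$ is continuous for the Lie group topology
of $S'$. Put $P=RZ(G)$. The group $\Delta=S'\cap\pi(P)$ is solvable and normal
in $S'$, hence discrete and countable. Since $G=SP$, parts (1) and (2) give
\[
S'\times Q=\varphi(S)\,(\Delta\times\{e\}).
\]
So the $\sigma$-compact subgroup $\varphi(S)$ has countable index in
$S'\times Q$. By (A), $\varphi(S)=S'\times Q$, and in particular $\pi(S)=S'$.
\end{proof}

\section{Cartan subgroups in a connected Lie group}

In this section, we prove the theorem of W\"ustner and Theorem 1.1 of
\cite{MS1}. Let $G=SR$ be a Levi decomposition of a connected Lie group, and
let $N$ be the nilradical of $G$. Lie algebras are denoted by the corresponding
German letters. Since $N$ is connected and nilpotent, $\exp:\fn\to N$ is a
covering map. In particular, it is surjective and has discrete fibres.

\begin{prop}\label{lie}
Let $T$ be a Cartan subgroup of $S$, and put
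$\ff=\{X\in\fr\mid[\ft,X]=0\}$. Then the following hold:
\begin{enumerate}
\item[$(1)$] $\fr=\ff\oplus[\ft,\fr]$, and $Z_R(T)$ is connected with Lie
algebra $\ff$.
\item[$(2)$] Every Cartan subgroup $D$ of $Z_R(T)$ is connected, and $TD$ is a
Cartan subgroup of $G$.
\item[$(3)$] Every Cartan subgroup of $G$ is conjugate to $TD$ for some choice
of $T$ and $D$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1):$ By Theorem \ref{neeb}, $T=Z_S(\ft)$. The group $\Ad(S)$ lies in the
connected complex semisimple subgroup of ${\rm GL}(\fg_\C)$ with Lie algebra
$\ad\fs_\C$. By Theorem \ref{text}\,(3), $\exp(\ad\ft_\C)$ is a torus which
contains $\Ad(T)$. Hence $\ft$ acts semisimply on $\fg$, which gives
$\fr=\ff\oplus[\ft,\fr]$, and $\Ad(T)$ fixes $\ff$ pointwise.

Let $F$ be the analytic subgroup with Lie algebra $\ff$. Then
$F\subset Z_R(T)$. As $[\ft,\fr]\subset\fn$, we have $\fr=\ff+\fn$ and $R=FN$.
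Suppose that $X\in\fn$ and $\exp X$ commutes with $T$. Then $\Ad(T^0)X$ is a
connected subset of a fibre of $\exp:\fn\to N$. So it is a single point, and
$X\in\ff$. Therefore $Z_R(T)=FZ_N(T)=F$.

\smallskip\noindent
$(2):$ The subalgebra $\fh=\ft\oplus\fd$ is nilpotent. Suppose that $X+Y$
normalises it, with $X\in\fs$ and $Y\in\fr$. Then $[\ft,X]\subset\ft$ and
$[\ft,Y]\subset\fd\cap[\ft,\fr]=0$. So $X\in\ft$ and $Y\in\ff$. Now $Y$
normalises $\fh\cap\fr=\fd$, and hence $Y\in\fd$. Thus $\fh$ is a Cartan
subalgebra of $\fg$. We show that the Cartan subgroup $C=C(\fh)$ equals $TD$.
It contains $D^0$, and it contains $T$ because $T$ centralises $\fh$.

The Cartan subalgebra $\fd$ of $\ff$ maps onto the abelian quotient $\fr/\fn$
of $\ff$, so $R=D^0N$. Suppose that $X\in\fn$ and $\exp X$ normalises $\fh$.
The nilpotent operator $\ad X=\log\Ad(\exp X)$ is a polynomial in
$\Ad(\exp X)$. So $X$ normalises $\fh$, and $X\in\fh\cap\fr=\fd$. Therefore
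$N_R(\fh)=D^0$. Both $D$ and $C\cap R$ lie between $D^0$ and $N_R(\fh)$, so
\[
C\cap R=D=D^0.
\]
Finally, $S\cap CR$ is nilpotent, since its quotient by the central subgroup
$S\cap R$ is isomorphic to $CR/R$. It contains $T$, so it equals $T$. As
$G=SR$, we get $C\subset TR$, and $C=T(C\cap R)=TD$.

\smallskip\noindent
$(3):$ Let $C(\fh')$ be a Cartan subgroup of $G$. The projection $\fg\to\fs$
with kernel $\fr$ carries $\fh'$ onto a Cartan subalgebra $\ft$ of $\fs$. Let
$T$ be the corresponding Cartan subgroup of $S$, and choose $D$ and $\fh$ as in
(2). Both $\fh$ and $\fh'$ lie in the solvable algebra $\fb=\ft+\fr$, and they
are Cartan subalgebras of it. By Theorem \ref{text}\,(2) they are conjugate
under $G$. Hence so are $C(\fh)=TD$ and $C(\fh')$.
\end{proof}

\section{Levi decomposition of Cartan subgroups}

From now on, $G$ is a connected locally compact group with radical $R$, and $S$
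is a Levi subgroup of $G$. For each $K\in\K$, Lemma \ref{split} shows that
Lemma \ref{central} applies to both of the maps
\begin{equation}\label{two}
\varphi:G\to\pi_K(G)\times Q,\qquad \varphi|_S:S\to\pi_K(S)\times Q .
\end{equation}
In particular, $\pi_K$ carries Cartan subgroups of $S$ onto Cartan subgroups of
$\pi_K(S)$. The next lemma provides a third map of this kind.

\begin{lem}\label{lift}
Let $T$ be a Cartan subgroup of $S$. Then $F=Z_R(T)$ is connected. For every
$K\in\K$, $\pi_K$ maps $F$ onto $F_K:=Z_{\pi_K(R)}(\pi_K(T))$ with central
kernel.
\end{lem}

\begin{proof}
By Proposition \ref{lie}\,(1), $F_K$ is connected, and the Lie algebras of
$\pi_K(R)$, $F_K$ and $\pi_K(T)$ satisfy $\fr_K=\ff_K\oplus[\ft_K,\fr_K]$. Let
$M\in\K$ with $M\subset K$. The surjection $\fr_M\to\fr_K$ maps each of the two
summands into, and therefore onto, the corresponding summand. Hence $G/M\to G/K$
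maps $F_M$ onto $F_K$.

Let $x\in R$ with $\pi_K(x)\in F_K$. For $M$ as above, choose $y\in R$ with
$\pi_M(y)\in F_M$ and $\pi_K(y)=\pi_K(x)$. Then $y^{-1}x$ lies in $R\cap K$,
which is central by Lemma \ref{split}\,(2). So
\[
xtx^{-1}t^{-1}=yty^{-1}t^{-1}\in M\qquad\text{for all }t\in T.
\]
The groups $M$ have trivial intersection, and hence $x\in F$. Thus
$\pi_K(F)=F_K$, and the kernel $F\cap K\subset R\cap K$ is central. By Remark
\ref{conn}, $F$ is connected.
\end{proof}

We can now prove the theorem. For a Levi decomposition $G=SR$, parts (1) and
(2), read together with (3), give Theorem 6.2 of \cite{MS2}.

\begin{theorem}\label{main}
Let $G$ be a connected locally compact group with radical $R$, and let $S$ be a
Levi subgroup of $G$. Then the following hold:
\begin{enumerate}
\item[$(1)$] For every Cartan subgroup $T$ of $S$, the group $Z_R(T)$ is
connected. Every Cartan subgroup $D$ of $Z_R(T)$ is connected, and $TDZ(G)$ is
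a Cartan subgroup of $G$.
\item[$(2)$] Let $C$ be a Cartan subgroup of $G$. After $S$ is replaced by a
suitable conjugate, $C\cap S$ is a Cartan subgroup of $S$, $C\cap R$ is a
Cartan subgroup of the connected group $Z_R(C\cap S)$, and
\[
C=(C\cap S)(C\cap R)Z(G).
\]
In particular, $C\cap S$ centralises $C\cap R$.
\item[$(3)$] If $G=SR$, the factor $Z(G)$ can be omitted in $(1)$ and $(2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take any $K\in\K$, and let $\varphi=(\pi,\kappa)$ be as in Lemma \ref{split}.
We apply Lemma \ref{central} to the two maps in \eqref{two} and to the map in
Lemma \ref{lift}. Note that a Cartan subgroup of any group contains the centre
of that group, by (I).

\smallskip\noindent
$(1):$ The group $F=Z_R(T)$ is connected by Lemma \ref{lift}. By Lemma
\ref{central}, the groups $\pi(T)$, $\kappa(T)$ and $\pi(D)$ are Cartan
subgroups of $\pi(S)$, $Q$ and $Z_{\pi(R)}(\pi(T))$ respectively, and
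$\varphi(T)=\pi(T)\times\kappa(T)$. As $\kappa(D)$ is trivial,
\begin{equation}\label{image}
\varphi(TD)=\pi(T)\pi(D)\times\kappa(T).
\end{equation}
By Proposition \ref{lie}\,(2), $\pi(T)\pi(D)$ is a Cartan subgroup of $G/K$. So
the inverse image $TDZ(K)$ of \eqref{image} is a Cartan subgroup of $G$. It
contains $Z(G)$, and therefore equals $TDZ(G)$. The same proposition shows that
$\pi(D)$ is connected. As $K$ was arbitrary, $D$ is connected by Remark
\ref{conn}.

For the other two parts, we show that any $T$ and $D$ as in (1) satisfy
\begin{equation}\label{centre}
s\in S,\quad r\in R,\quad sr\in Z(G)\qquad\Longrightarrow\qquad
s\in T,\quad r\in D.
\end{equation}
Indeed, $s$ is central modulo $R$. So $x\mapsto sxs^{-1}x^{-1}$ maps the
connected group $S$ continuously into its totally disconnected subgroup
$S\cap R$, and hence $s\in Z(S)\subset T$. Then $s$ commutes with both $T$ and
$F$, and so does $r=s^{-1}(sr)$. Thus $r\in Z(F)\subset D$.

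\smallskip\noindent
$(2):$ We have $C=\varphi^{-1}(C_1\times C_2)$ for Cartan subgroups $C_1$ of
$G/K$ and $C_2$ of $Q$. By Proposition \ref{lie}\,(3), after conjugating $S$ we
may write $C_1=T_1D_1$, where $T_1$ is a Cartan subgroup of $\pi(S)$ and $D_1$
is a Cartan subgroup of $Z_{\pi(R)}(T_1)$. Put
\[
T=S\cap\varphi^{-1}(T_1\times C_2),\qquad D=Z_R(T)\cap\pi^{-1}(D_1).
\]
By Lemmas \ref{central} and \ref{lift}, these are Cartan subgroups of $S$ and
of $Z_R(T)$, with $\varphi(T)=T_1\times C_2$ and $\pi(D)=D_1$. Now
\eqref{image} gives $\varphi(TD)=C_1\times C_2$, so $C=TDZ(K)=TDZ(G)$.

The nilpotent group $C\cap S$ contains $T$, so it equals $T$. Suppose that
$tdz\in R$, with $t\in T$, $d\in D$ and $z\in Z(G)$. Then $tz\in R$, and
\eqref{centre} applied to $z=t^{-1}(tz)$ gives $tz\in D$. Hence $C\cap R=D$.

\smallskip\noindent
$(3):$ The equality $G=SR$ is preserved when $S$ is conjugated, and by
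\eqref{centre} it implies $Z(G)\subset TD$.
\end{proof}

This completes the proof of the theorem of Mandal and Shah. We end by showing
that Theorem \ref{main} applies to every connected locally compact group, and
that the factor $Z(G)$ is needed in general.

\begin{rem}\label{levi-exists}
Levi subgroups in the sense of Definition \ref{levi} always exist. By Iwasawa's
local splitting theorem (\cite[Theorem 11]{I}, see also \cite[Theorem
4.4]{HK}), there are a compact normal subgroup $K$ of $G$, a connected Lie
group $L$ and a continuous surjective homomorphism $f:K\times L\to G$ which is
the identity on $K$. We have $K^0=K'Z(K^0)$ for a compact connected semisimple
group $K'$ \cite[Theorem 9.24]{HM1}. By \eqref{KZ} and Lemma \ref{split}\,(1),
$K\subset K'Z(G)$. Let $L=S_LR_L$ be a Levi decomposition. Then
$f(R_L)\subset R$, so $S=f(K'\times S_L)$, with the quotient topology, is a
Levi subgroup of $G$.
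\end{rem}

The following example uses the familiar device of gluing the centre of the
universal cover of ${\rm SL}(2,\R)$ to an abelian group; see
\cite[Ch.\ 14]{HM2} for constructions of this type.

\begin{exa}\label{no-levi}
Let $L$ be the universal cover of ${\rm SL}(2,\R)$, let $z$ generate its
infinite cyclic centre, and let $\Z_p$ be the group of $p$-adic integers. Put
\[
G=(L\times\R\times\Z_p)/\langle(z,1,1)\rangle ,
\]
and let $E$ be the image of $L\times\R$ in $G$. The inverse image of $E$ is
$L\times\R\times\Z$. So $E$ is dense, $G$ is connected, and $E$ does not
contain the image of $\Z_p$, which is central.

As $G/Z(G)\cong{\rm PSL}(2,\R)$ and $Z(G)\cong\R\times\Z_p$, the radical $R$ is
the image of $\R$. The image of $L$ is the kernel of the natural map from $G$
onto the abelian group $(\R\times\Z_p)/\langle(1,1)\rangle$, so it contains
every connected semisimple subgroup $S$ of $G$. Thus $SR\subset E\ne G$, and
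$G$ has no Levi decomposition. Every Cartan subgroup $C$ contains $Z(G)$, so
$C\ne(C\cap S)(C\cap R)$ for every such $S$.
\end{exa}

\end{document}
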